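# Functional Regression with Nonstationarity and Arbitrarily Autocorrelated Error Contamination: Identification from a Single Stochastic Trend

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression on a cointegrated functional time series that is observed with error. Existing methods recover the short-run part of the slope from an instrument, or by assuming that the measurement errors are serially uncorrelated beyond a known lag. We leave the autocorrelation of both the measurement errors and the regression errors unrestricted. We show that one stochastic trend in the response generically identifies the entire slope operator, including its action on the infinite-dimensional stationary subspace. Only second moments are used, so the result covers Gaussian data. For classical errors we derive the sharp identified set and give an estimator that is consistent whenever this set is a single point. The estimator does not use the number of trends, which may be infinite. With finitely many trends and a smoothness condition, it attains the minimax rate and is root-$T$ asymptotically normal for regular partial effects. We also construct a confidence set that requires neither identification nor smoothness.

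## 1 Introduction

Measurement error in a regressor is one of the oldest identification problems in econometrics. With independent Gaussian observations, the slope of a simple regression can only be placed between the direct and reverse regression coefficients (Frisch, 1934). Point identification usually comes from non-Gaussianity (Reiersøl, 1950; Ben-Moshe, 2021) or from an instrument. In time series, a lagged regressor is an instrument if the error has finite memory (Reiersøl, 1941). Chen, Guo and Qiao (2022), Seong and Seo (2025) and Seo (2026) develop instrumental variable methods of this kind for stationary functional data.

Nonstationarity gives a different protection, since stationary errors do not affect the consistency of a cointegrating regression (Stock, 1987). The trends of a functional time series, however, typically span a small subspace (Chang, Kim and Park, 2016; Nielsen, Seo and Seong, 2023). Only the restriction $f^N$ of the slope $f$ to that subspace is protected in this way.

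Nam and Seo (2025), whose paper is our starting point, combine the two devices. They estimate $f^N$ from the trends and the remaining short-run part $f^S$ from a lagged autocovariance. The second step requires the measurement errors to be uncorrelated beyond a known lag. This is hard to defend when successive curves are built from the same weather stations or survey panel. When it fails, the underlying moment equation can give the wrong slope at every lag (Section 5). Their later work (Nam and Seo, 2026) concerns long-run coefficients.

We show that the finite-memory condition can be dropped, because a stochastic trend is informative about $f^S$ as well as $f^N$. Let $\Gamma_k$ be the lag-$k$ cross-covariance between the increments of the response and those of the observed regressor. If the errors are uncorrelated with each other and with the true regressor, then $\Gamma_kf^*$ is the autocovariance of the increments of the error-free response. It follows that

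$$\Gamma_kf^*=f\,\Gamma_{-k}^*\qquad\text{for every }k,\tag{1.1}$$

whatever the serial correlation of the errors. These equations are linear and homogeneous in $f$, so they cannot determine its scale. They do tie its values in different directions to each other. A trend fixes $f$ in one direction, and (1.1) carries this information to the others.

We develop this idea in three steps.

First, we characterize identification. Theorem 3.1 gives the sharp identified set. Theorem 3.2 shows that every slope that transmits a trend to the response is point identified for generic regressor dynamics. Theorems 3.3 and 3.4 describe the exceptions.

Second, we construct an estimator that is consistent for every identified feature of $f$, and we establish its minimax rate (Theorems 4.1 and 4.2).

Third, we give feasible inference (Theorems 4.3 and 4.4).

The closest identification results are those for stationary dynamic errors-in-variables systems (Anderson and Deistler, 1984; Green and Anderson, 1986; Deistler and Anderson, 1989). That literature also allows unknown error spectra, and it uses the phase information in the cross-spectrum that underlies (1.1). It describes classes of equivalent finite-dimensional systems, which are generally not singletons. Related ideas in signal processing are the cross-relation method of Xu et al. (1995), the antisymmetrized covariances of Nolte et al. (2006), and the use of Schur's lemma by Lahat and Jutten (2019). To our knowledge, the identification of short-run coefficients by a stochastic trend is new even with two scalar regressors.

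Section 2 fixes notation. Section 3 presents the model and the identification results, and Section 4 treats estimation and inference. Section 5 works out an example and Section 6 concludes. Proofs are in the Appendix.

## 2 Preliminaries

### 2.1 Notation

Let $\mathcal H$ and $\mathcal H_y$ be real separable Hilbert spaces, and let $\mathcal F$ be the space of Hilbert–Schmidt operators from $\mathcal H$ to $\mathcal H_y$. For operators, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the Hilbert–Schmidt inner product and norm, and $\|\cdot\|_{\rm op}$ is the operator norm. For vectors $a,b$, the operator $v\mapsto\langle a,v\rangle b$ is written $ba^*$. The notation $M\succeq0$ means that $M$ is self-adjoint and nonnegative. The letter $C$ without a subscript denotes a constant that may change between occurrences.

A process is *stationary* if it is square integrable, has mean zero and is covariance stationary. A process $a_t$ with stationary increments is *trendless* if $\sup_t\mathbb E\|a_t-a_0\|^2<\infty$. For a unitary operator $U$, a vector $v$ lies in the range of $I-U$ if and only if $\sup_m\|\sum_{t=1}^mU^tv\|<\infty$ (Browder, 1958). Hence a trendless process is a stationary process plus a time-invariant random element.

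### 2.2 Cointegrated $\mathcal H$-valued time series

The observed regressor will have the form

$$\tilde x_t=\mu_x+\tau_t+\eta_t,\qquad \tau_t=\sum_{s=1}^t\varepsilon_s,\qquad \sup_t\mathbb E\|\eta_t\|^2<\infty,\tag{2.1}$$

where $\mu_x$ is time invariant and the $\varepsilon_t$ are iid and square integrable, with mean zero and covariance $\Omega$. The cointegrated linear processes of Beare, Seo and Seo (2017) have this form.

The nonstationary subspace $\mathcal H^N$ is the closure of the range of $\Omega$, and $d_N=\dim\mathcal H^N\le\infty$. Let $P^N$ be the orthogonal projection onto $\mathcal H^N$ and let $P^S=I-P^N$. Since $\mathbb E\|h\tau_t\|^2=t\|h\Omega^{1/2}\|^2$, when $\tilde x_t$ has stationary increments we have, for $h\in\mathcal F$,

$$h\tilde x_t\text{ is trendless}\iff hP^N=0.\tag{2.2}$$

## 3 Proposed model

### 3.1 Model and assumptions

We observe $(\tilde x_t,y_t)$ for $t=0,\dots,T$, where

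$$y_t=\mu+f(x_t)+u_t,\qquad \tilde x_t=x_t+e_t.\tag{3.1}$$

The long-run and short-run slopes are $f^N=fP^N$ and $f^S=fP^S$. The intercept and the initial values are unrestricted, so we base everything on the increments $X_t=\Delta\tilde x_t$, $Y_t=\Delta y_t$ and $z_t=(X_t,Y_t)$.

**Assumption 1.** $f\in\mathcal F$, and $\tilde x_t$ satisfies (2.1).

**Assumption E.** For a known integer $\kappa\ge0$:

(a) $(\Delta x_t,\Delta e_t,\Delta u_t)$ is stationary, and $u_t$ and $f(e_t)$ are trendless;

(b) any two of the three processes $\Delta x_t,\Delta e_t,\Delta u_t$ have zero cross-covariance at every lag $k$ with $|k|\ge\kappa$.

Nothing is assumed about the autocovariances of $e_t$ or $u_t$. Both may have long memory, and $e_t$ may even contain trends that $f$ annihilates. The case $\kappa=0$ is that of classical errors, and $\kappa>0$ allows endogeneity at short lags.

Nam and Seo (2025) restrict the correlation between $e_t$ and $x_t$ in the same way, and they require in addition that $e_t$ have finite memory. Our conditions on $u_t$ and theirs are not nested. They allow lasting feedback from $u_t$ to the regressor, but their short-run theory takes $u_t$ to be a martingale difference.

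### 3.2 The identified set

Let $\kappa=0$. The *identified set* $\mathcal I$ consists of all $g\in\mathcal F$ for which some model of the form (3.1), with slope $g$ and satisfying Assumption E, reproduces the autocovariances of $z_t$. A feature of $f$ is *identified* if it is constant on $\mathcal I$. Write

$$\Gamma_k=\mathbb E[Y_tX_{t-k}^*],\qquad C_k=\mathbb E[\Delta x_t\Delta x_{t-k}^*].$$

Let $A_n$ and $B_n$ be the covariance operators of $(X_1,\dots,X_n)$ and $(Y_1,\dots,Y_n)$. Let $G_n=(\Gamma_{t-s})_{t,s\le n}$ and $g_n=\operatorname{diag}(g,\dots,g)$, and define

$$M_n(g)=\begin{pmatrix}A_n&G_n^*&0\\ G_n&G_ng_n^*&0\\ 0&0&B_n-G_ng_n^*\end{pmatrix}.$$

**Theorem 3.1.** *Suppose that Assumptions 1 and E hold with $\kappa=0$. Then*

$$\mathcal I=\{g\in\mathcal F:\ (g-f)P^N=0,\ \ M_n(g)\succeq0\text{ for all }n\ge1\}.$$

*For each $g\in\mathcal I$, the equivalent model can be taken to have Gaussian increments.*

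By (2.2), the first condition says that $y_t-g\tilde x_t$ is trendless, so both conditions concern observables. The set $\mathcal I$ is closed and convex. If $z_t$ is Gaussian, its distribution cannot distinguish between elements of $\mathcal I$.

For scalar variables, $M_1(g)\succeq0$ gives the classical bounds $\Gamma_0^2/A_1\le\Gamma_0g\le B_1$. In higher dimensions the requirement that $M_n(g)$ be self-adjoint adds equality restrictions. Define

$$L_kg=\Gamma_kg^*-g\Gamma_{-k}^*.$$

For any $\kappa$, Assumption E gives $\Gamma_k=fC_k$ for $|k|\ge\kappa$. Hence

$$L_kg=fC_kg^*-gC_kf^*\quad\text{and}\quad L_kf=0,\qquad k\ge\kappa.\tag{3.2}$$

The same calculation applies to any equivalent model. Every slope compatible with the data under Assumption E therefore lies in $f+\mathcal N_\kappa$, where

$$\mathcal N_\kappa=\{h\in\mathcal F:\ hP^N=0,\ \ L_kh=0\text{ for all }k\ge\kappa\}.$$

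When $e_t$ is trendless, $\mathcal N_\kappa$ depends only on $f$ and the dynamics of $x_t$.

### 3.3 Point identification

Let $\omega_t$ be iid and square integrable in $\mathcal H$, with mean zero and injective covariance $\Sigma$. Fix a bounded operator $\Psi$ and consider the regressors

$$x_t=\Psi\sum_{s=1}^t\omega_s+\sum_{j\ge0}\theta_j\omega_{t-j}.\tag{3.3}$$

Here $\theta=(\theta_j)$ ranges over the Banach space $\Theta$ of operator sequences with $\sum_j\|\theta_j\|_{\rm op}<\infty$. The response has a trend exactly when $f\Psi\ne0$.

**Theorem 3.2.** *Let $f\in\mathcal F$ satisfy $f\Psi\ne0$. There is a dense $G_\delta$ subset of $\Theta$ on which the following holds. For every $\kappa$, and all errors satisfying Assumption E with $e_t$ trendless, $\mathcal N_\kappa=\{0\}$. In particular, $f$ is point identified.*

The operator $\Psi$ may have rank one, the response may be scalar, and $\mathcal H$ may be infinite-dimensional. The next two results explain which dynamics are exceptional. For a scalar response we can say exactly which partial effects are identified.

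**Theorem 3.3.** *Let $\mathcal H_y=\mathbb R$, let Assumptions 1 and E hold with $\kappa=0$, and let $\sum_kk^2\|C_k\|_{\rm op}<\infty$. Suppose that $x_t$, $e_t$ and $u_t$ contain additive terms $\xi_tb$, $\xi'_tb$ and $\xi''_t$, respectively, where $f(b)\neq0$. Here $\xi_t,\xi_t',\xi_t''$ are scalar white noises with positive variances, each uncorrelated with the increments of the rest of its process. Then $f(\zeta)$ is identified if and only if*

$$\zeta\in\overline{\operatorname{span}}\,\big(\mathcal H^N\cup\{(C_k-C_k^*)f^*:k\ge1\}\big),$$

*where $f^*$ is viewed as a vector in $\mathcal H$.*

The white noise terms rule out boundary cases in which an inequality in Theorem 3.1 happens to bind. The operators $C_k-C_k^*$ measure the time irreversibility of the regressor. All the vectors $(C_k-C_k^*)f^*$ are orthogonal to $f^*$, so in this setting $f$ is never fully identified unless the response has a trend.

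With a function-valued response and injective $f$, irreversibility is not needed. We call a nonzero process $b_t$ an *isolated component* of $x_t$ if:

- $\Delta x_t=a_t+b_t$, where $(a_t,b_t)$ is stationary and the two parts are uncorrelated at all leads and lags;
- each $\langle b_t,v\rangle$ lies in the $L^2$-closure of $\{\langle\Delta x_t,v'\rangle:v'\in\mathcal H\}$;
- $\sum_{s=1}^tf(b_s)$ is trendless.

It is a part of the regressor that evolves separately from the rest and contributes no trend to the response.

**Theorem 3.4.** *Suppose that Assumptions 1 and E hold with $\kappa=0$.*

*(a) Let $f$ and $C_0$ be injective, and let $\mathbb E[\Delta u_t\Delta u_t^*]\preceq c\,fC_0f^*$ for some $c<\infty$. If $x_t$ has no isolated component, then $\mathcal I=\{f\}$.*

*(b) Let $b_t=\Pi\Delta x_t$ be an isolated component, with $\Pi$ bounded and $f(b_t)$ not almost surely zero. Then there are errors satisfying Assumption E for which $\mathcal I$ contains $f+(\lambda-1)f\Pi$ for all $\lambda\in[1/2,2]$.*

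**Remark 3.1.** Let $\mathcal H_y=\mathcal H$ be finite-dimensional, with $f$ and $C_0$ invertible. The variance bound in (a) and the form $\Pi\Delta x_t$ in (b) are then automatic. Thus $f$ is identified for all classical errors if and only if $x_t$ has no isolated component.

## 4 Estimation and inference

### 4.1 Proposed estimator

For $k\ge0$, let $Z_k=\mathbb E[z_tz_{t-k}^*]$ and $\widehat Z_k=T^{-1}\sum_{t=k+1}^Tz_tz_{t-k}^*$, where an empty sum is zero. Put $\widehat Z_{-k}=\widehat Z_k^*$.

**Assumption 2.** $z_t$ is strictly stationary, and $\mathbb E\|\sum_{t=1}^m(z_tz_{t-k}^*-Z_k)\|^2\le c_0(1+k)m$ for all $k\ge0$ and $m\ge1$.

Lemma A.3 verifies this under strong mixing, and for Gaussian increments with square-summable autocovariances. Because it concerns increments, the assumption allows stationary Gaussian errors with fractional long memory.

Let $w_k=(1+k)^{-3}$ and define

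$$Lg=(w_k^{1/2}L_kg)_{k\ge\kappa},\qquad J(g)^2=\sum_{n\ge1}n^{-5}\operatorname{dist}(M_n(g))^2.$$

Here $\operatorname{dist}$ is the Hilbert–Schmidt distance to the cone $\{M\succeq0\}$. The map $L$ takes values in the Hilbert space $\mathcal K$ of square-summable sequences of Hilbert–Schmidt operators on $\mathcal H_y$. The function $J$ is convex and continuous. Let $\widehat L$ and $\widehat J$ be obtained by replacing each $Z_k$ with $\widehat Z_k$.

A subscript $c$ denotes deviation from the sample mean over $t=1,\dots,T$. The estimator $\widehat f$ is the unique minimizer over $\mathcal F$ of the strongly convex function

$$Q(g)=\|\widehat Lg\|^2+\iota\,\widehat J(g)^2+\frac{\ell}{T^2}\sum_{t=1}^T\|y_{c,t}-g\tilde x_{c,t}\|^2+\alpha\|g\|^2.\tag{4.1}$$

Here $\ell\ge1$ and $\alpha>0$ are tuning parameters. The switch $\iota\in\{0,1\}$ may equal one only if $\kappa=0$. The least squares term is scaled so that only the trends affect it in the limit. For $\iota=0$, the estimator solves a linear system on the spans of the observed increments.

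**Theorem 4.1.** *Suppose that Assumptions 1, 2 and E hold, with $d_N\le\infty$. Let $\alpha\to0$ and $T\alpha/\ell\to\infty$. Put $\mathcal G=\mathcal I$ if $\iota=1$ and $\mathcal G=f+\mathcal N_\kappa$ if $\iota=0$, and let $f^\circ$ be the element of $\mathcal G$ of smallest norm. Then*

$$\|\widehat f-f^\circ\|\to_p0.$$

With $\iota=1$, every identified continuous functional of $f$ is thus estimated consistently, and $\widehat f\to_pf$ whenever $f$ is identified. By Theorem 3.1, an unidentified functional cannot be estimated consistently throughout the class of Gaussian models. With $\iota=0$, the estimator is consistent in the generic case of Theorem 3.2, for every $\kappa$.

### 4.2 Rate of convergence

Write $\|h\|_L^2=\|Lh\|^2+\|hP^N\|^2$ and $r_t=y_t-f\tilde x_t$.

**Assumption 3.** $d_N<\infty$, and there are $\nu\in(0,1]$ and $R<\infty$ such that $|\langle f,h\rangle|\le R\|h\|_L^\nu\|h\|^{1-\nu}$ for all $h\in\mathcal F$.

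This is a source condition, as used for inverse problems (Engl, Hanke and Neubauer, 1996). With $\Lambda h=(Lh,hP^N)$, the inequality holds if $f=(\Lambda^*\Lambda)^{\nu/2}g$ for some $\|g\|\le R$. If both spaces are finite-dimensional and $\mathcal N_\kappa=\{0\}$, it holds with $\nu=1$.

For the minimax statement, fix $\kappa$, $\nu$, a unit vector $\phi_1\in\mathcal H$ and a constant $\bar c$. Let $\mathcal P$ be the class of models satisfying Assumptions 1–3 and E in which $\varepsilon_t\sim N(0,\phi_1\phi_1^*)$ and each of $c_0$, $R$, $\mathbb E\|z_t\|^2$, $\sup_t\mathbb E\|\eta_t\|^2$ and $\sup_t\mathbb E\|r_t-r_0\|^2$ is at most $\bar c$.

**Theorem 4.2.** *(a) Suppose that Assumptions 1–3 and E hold, and let $\ell=1$ and $\alpha=T^{-1/(1+\nu)}$. Then $\|\widehat f-f\|=O_p(T^{-\nu/(2+2\nu)})$. The bound is uniform over $\mathcal P$.*

*(b) If $\dim\mathcal H\ge2$ and $\bar c$ is large enough, depending only on $\kappa$, then every estimator $\check f$ satisfies*

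$$\sup_{\mathcal P}\mathbb P\left\{\|\check f-f\|\ge\tfrac12(T+1)^{-\nu/(2+2\nu)}\right\}\ge\tfrac14.$$

### 4.3 Statistical inference

Define the mean-zero $\mathcal K$-valued process

$$m_t=\Big(w_k^{1/2}\big[Y_t(fX_{t-k})^*-(fX_t)Y_{t-k}^*\big]\Big)_{k\ge\kappa}.$$

Fix $q\ge2$ and divide the sample into $q$ consecutive blocks of length $\lfloor T/q\rfloor$.

**Assumption 4.** As $n\to\infty$, the sums $n^{-1/2}\sum_{t=(i-1)n+1}^{in}m_t$, $i=1,\dots,q$, converge jointly in distribution to independent $N(0,\Sigma_m)$ elements of $\mathcal K$.

This also holds under the mixing condition of Lemma A.3.

We consider functionals $\langle f,\psi\rangle$ with $\psi\in\mathcal F$. The choice $\psi=\varphi\zeta^*$ gives the partial effect $\langle f(\zeta),\varphi\rangle$. Call $\psi$ *regular* if there is $v\in\mathcal K$ with

$$\langle\psi,h\rangle=\langle v,Lh\rangle\quad\text{whenever }hP^N=0.\tag{4.2}$$

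We take the unique such $v$ in the closure of $\{Lh:hP^N=0\}$. If $\mathcal N_\kappa=\{0\}$, the regular functionals are dense in $\mathcal F$, and in finite dimensions all functionals are then regular.

**Theorem 4.3.** *Suppose that Assumptions 1–4 and E hold. Let $\iota=0$, $\ell=\log T$ and $\alpha=(\log T)^2/T$. For regular $\psi$,*

$$\sqrt T\langle\widehat f-f,\psi\rangle=-\frac1{\sqrt T}\sum_{t=1}^T\langle v,m_t\rangle+o_p(1)\to_dN(0,\langle v,\Sigma_mv\rangle).$$

*Let $\bar\vartheta$ and $s_\vartheta$ be the sample mean and sample standard deviation of the $q$ estimates of $\langle f,\psi\rangle$ computed separately from the blocks. If $\langle v,\Sigma_mv\rangle>0$, then $\sqrt q(\bar\vartheta-\langle f,\psi\rangle)/s_\vartheta\to_dt_{q-1}$.*

The block $t$-statistic is that of Ibragimov and Müller (2010).

Regularity and Assumption 3 can be demanding. For example, with a scalar response and geometrically decaying $C_k$, the singular values of $L$ decay geometrically. We therefore also give a confidence set that needs neither condition. It inverts a moment test, as in Seo (2026), and is calibrated by the sign changes of Canay, Romano and Shaikh (2017).

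Let $\widehat L^{(i)}$ be $\widehat L$ computed from block $i$. Let $p(g)$ be the fraction of $s\in\{\pm1\}^q$ for which $\|\sum_is_i\widehat L^{(i)}g\|\ge\|\sum_i\widehat L^{(i)}g\|$. For $\gamma\in[2^{1-q},1)$, define

$$\mathcal C_T=\Big\{g\in\mathcal F:\ p(g)>\gamma,\ \ T^{-1}\sum_{t=1}^T\|y_{c,t}-g\tilde x_{c,t}\|^2\le\log T\Big\}.$$

**Theorem 4.4.** *Suppose that Assumptions 1, 2, 4 and E hold, with $\Sigma_m\ne0$ and $d_N\le\infty$. Then $\liminf_T\mathbb P\{f\in\mathcal C_T\}\ge1-\gamma$. Moreover, for every $R<\infty$ and every $\psi\perp\mathcal N_\kappa$,*

$$\sup\{|\langle g-f,\psi\rangle|:g\in\mathcal C_T,\ \|g\|\le R\}\to_p0,$$

*where the supremum of the empty set is zero.*

Given a bound $\|f\|\le R$, projecting this set gives simultaneous confidence intervals for all partial effects. In the generic case, each of them shrinks to a point.

## 5 An illustration

Let $\phi_0,\phi_1,\dots$ be an orthonormal basis of $\mathcal H$, and let

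$$x_t=\phi_0\sum_{s=1}^t\epsilon_{0s}+\sum_{j\ge1}\xi_{jt}\phi_j,\qquad \xi_{jt}=\rho_j\xi_{j,t-1}+\epsilon_{jt},\qquad 1>\rho_1>\rho_2>\dots>0.$$

The innovations are iid over time, with mean zero and summable variances. Those with $j\ge1$ are mutually uncorrelated, and $c_j=\mathbb E[\epsilon_{jt}\epsilon_{0t}]\neq0$. This is a functional AR(1) process with one unit root. Let Assumption E hold with $e_t$ trendless, and let $f\in\mathcal F$ be any slope with $f\phi_0\ne0$.

For $k\ge1$, $C_k$ equals $-d_k\phi_0^*$ plus a diagonal operator, where

$$d_k=\sum_{j\ge1}(1-\rho_j)c_j\rho_j^{k-1}\phi_j.$$

Thus, for $h\in\mathcal N_\kappa$ and $k\ge\max(\kappa,1)$, equation (3.2) and $h\phi_0=0$ give

$$0=L_kh+(L_kh)^*=(f\phi_0)(hd_k)^*+(hd_k)(f\phi_0)^*.$$

This forces $hd_k=0$. If $j$ were the first index with $h\phi_j\ne0$, dividing by $\rho_j^{k-1}$ and letting $k\to\infty$ would give a contradiction. Hence $\mathcal N_\kappa=\{0\}$, and $f$ is identified.

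With two regressors, a scalar response and $\beta_j=f\phi_j$, identification is explicit. The trend determines $\beta_0$, and for the same values of $k$,

$$\beta_1=-\beta_0\,\frac{\mathbb E[Y_t\langle X_{t-k}-X_{t+k},\phi_0\rangle]}{\mathbb E[Y_t\langle X_{t-k}-X_{t+k},\phi_1\rangle]}.$$

For comparison, let $e_t$ be an independent copy of $P^Sx_t$, and let $u_t$ be independent white noise. Write $C_k^S$ for the autocovariance of $P^Sx_t$. The autocovariance of $P^S\tilde x_t$ is then $2C_k^S$, while the cross-covariance of $y_t-f^N\tilde x_t$ with $P^S\tilde x_{t-k}$ is $f^SC_k^S$. At every lag, the population equation behind the estimator of Nam and Seo (2025) has the solution $f^S/2$.

Finally, if all $c_j$ were zero, $P^S\Delta x_t$ would be an isolated component. By Theorem 3.4(b), some further restriction on the errors would then be needed to guarantee identification of a nonzero $f^S$.

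## 6 Concluding remarks

Cointegration is usually thought to protect only long-run coefficients from measurement error. We have shown that it generically identifies the short-run coefficients too, whatever the autocorrelation of the errors. The argument uses the static form of (3.1) and the finite range of the cross-correlations in Assumption E. The sharp identified set for $\kappa>0$, efficient weighting of the moments in (4.1), and finite-sample performance remain to be studied.

## Appendix

## A Supplementary theoretical results

**Lemma A.1.** *Under Assumption 2, $\|\widehat L-L\|_{\rm op}$ and $\sup_g|\widehat J(g)-J(g)|/(1+\|g\|)$ are $O_p(T^{-1/2})$.*

*Proof.* Since $\|Z_k\|\le\mathbb E\|z_0\|^2$,

$$\mathbb E\|\widehat Z_k-Z_k\|^2\le2c_0(1+k)/T+2\min(k/T,1)^2\|Z_k\|^2\le C(1+k)/T.$$

Thus $\delta_T^2=\sum_{k\ge0}w_k\|\widehat Z_k-Z_k\|^2$ has mean $O(T^{-1})$. Both $\Gamma_k$ and $\Gamma_{-k}^*$ are blocks of $Z_k$, so $\|\widehat L-L\|_{\rm op}\le2\delta_T$. Also,

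$$\|\widehat M_n(g)-M_n(g)\|^2\le C(1+\|g\|)^2\,n\sum_{0\le k<n}\|\widehat Z_k-Z_k\|^2.$$

The distance is 1-Lipschitz and $\sum_{n>k}n^{-4}\le2w_k$. Hence $|\widehat J(g)-J(g)|\le C\delta_T(1+\|g\|)$. ∎

Let $V_T=T^{-2}\sum_t\tau_{c,t}\tau_{c,t}^*$ and $\widehat V=T^{-2}\sum_t\tilde x_{c,t}\tilde x_{c,t}^*$.

**Lemma A.2.** *Under Assumption 1 the following hold, with bounds uniform in $h\in\mathcal F$.*

*(a) $\|\widehat V-V_T\|=O_p(T^{-1/2})$ and $\big|\|h\widehat V^{1/2}\|-\|hV_T^{1/2}\|\big|\le O_p(T^{-1/2})\|h\|$.*

*(b) If $d_N<\infty$, the eigenvalues of $V_T$ on $\mathcal H^N$ are bounded away from zero in probability, and*

$$\|hP^N\|\le O_p(1)\big(\|h\widehat V^{1/2}\|+T^{-1/2}\|h\|\big).$$

*(c) For any $d_N$, any $R<\infty$ and any $a_T\to_p0$,*

$$\sup\{\|h\Omega^{1/2}\|:\|h\|\le R,\ \|h\widehat V^{1/2}\|\le a_T\}\to_p0.$$

*(d) For any trendless $r_t$, $T^{-1}\sum_t\|r_{c,t}\|^2=O_p(1)$ and $T^{-2}\sum_tr_{c,t}\tau_{c,t}^*=o_p(T^{-1/2})$.*

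*Proof.* Part (a) follows from the triangle and Cauchy–Schwarz inequalities, since $\sum_t\|\eta_{c,t}\|^2=O_p(T)$ and $\sum_t\|\tau_{c,t}\|^2=O_p(T^2)$.

Normalized partial sums of centered square-integrable iid elements of a Hilbert space converge weakly to Brownian motion (Kuelbs, 1973). Expanding demeaned Brownian motion in cosines gives

$$V_T\to_dV=\sum_{j\ge1}(\pi j)^{-2}N_jN_j^*$$

in Hilbert–Schmidt norm, where the $N_j$ are iid $N(0,\Omega)$. The $N_j$ are almost surely dense in $\mathcal H^N$, so $V$ is almost surely injective on $\mathcal H^N$. Together with (a), this proves (b).

For (c), fix $\zeta\in\mathcal H^N$ and $s>0$. Then

$$\|h\zeta\|^2\le\big(s^{-1}\|hV_T^{1/2}\|^2+\|h\|^2\big)\cdot s\langle(V_T+s)^{-1}\zeta,\zeta\rangle.$$

On the set in (c), the first factor is at most $R^2+o_p(1)$. The second converges in distribution to $s\langle(V+s)^{-1}\zeta,\zeta\rangle$, which tends to zero almost surely as $s\downarrow0$. Thus $\sup\|h\zeta\|\to_p0$. Apply this to finitely many leading eigenvectors of $\Omega$. The other eigenvectors contribute to $\|h\Omega^{1/2}\|^2$ at most $R^2$ times the largest omitted eigenvalue.

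The first claim in (d) is immediate. For the second, time-invariant terms can be discarded. By the mean ergodic theorem we may therefore take $r_t$ stationary, with $a_m^2=\mathbb E\|m^{-1}\sum_{t=1}^mr_t\|^2\to0$. Split the sum into blocks of length $m$ and compare $\tau_t$ with its value at the start of the block. Cauchy–Schwarz gives

$$\mathbb E\Big\|\sum_tr_t\tau_t^*\Big\|\le C\big(a_mT^{3/2}+T\sqrt m+m\sqrt T\big).$$

Letting $T\to\infty$ and then $m\to\infty$ shows that the left side is $o(T^{3/2})$. The centering term has expected norm at most $Ca_TT^{3/2}$. ∎

**Lemma A.3.** *Let Assumption E hold and let $z_t$ be strictly stationary.*

*(a) Suppose that $\mathbb E\|z_t\|^{2p}<\infty$ for some $p>2$, and that the strong mixing coefficients $\varpi_j$ of $z_t$ satisfy $\sum_j\varpi_j^{1-2/p}<\infty$. Then Assumptions 2 and 4 hold.*

*(b) If $z_t$ is Gaussian and $\sum_j\{(\operatorname{tr}Z_j)^2+\|Z_j\|^2\}<\infty$, then Assumption 2 holds.*

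*Proof.* Centered Hilbert-valued variables whose $\sigma$-fields have mixing coefficient $\varpi$ satisfy $|\mathbb E\langle a,b\rangle|\le15\varpi^{1-2/p}\|a\|_{L^p}\|b\|_{L^p}$ (Dehling and Philipp, 1982). Hence any centered function $a_t$ of $(z_t,z_{t-k})$ satisfies

$$\mathbb E\Big\|\sum_{t=1}^ma_t\Big\|^2\le C(1+k)m\|a_0\|_{L^p}^2.\tag{A.1}$$

This gives Assumption 2.

Now project $m_t$ onto finitely many coordinates of finitely many lags. The projection has $p$ moments, and its mixing coefficients are summable at the power $1-2/p$. These are the hypotheses of the central limit theorem of Ibragimov (1962), so each block sum is asymptotically normal. Deleting $\lfloor\sqrt n\rfloor$ terms between blocks shows that the block sums are asymptotically independent. By (A.1), $\sum_kw_k(1+k)<\infty$ and dominated convergence, the normalized sums of the omitted coordinates tend to zero in $L^2$, uniformly in $n$, as the projection increases to the identity. This proves Assumption 4.

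For (b), Isserlis' formula shows that the expected inner product of two summands $j$ periods apart is $(\operatorname{tr}Z_j)^2+\operatorname{tr}(Z_{j+k}Z_{j-k})$. By Cauchy–Schwarz, the sum of its absolute values over $j$ is bounded uniformly in $k$. ∎

## B Proofs

### B.1 Proofs of the results in Section 3

**Proof of Theorem 3.1.** Consider an equivalent model with slope $g$ and components $x',e',u'$. These have mutually uncorrelated increments. Therefore $M_n(g)$ is the covariance operator of the stacked variables $\Delta x'_t+\Delta e'_t$, $g\Delta x_t'$ and $\Delta u'_t$ for $t\le n$, and $M_n(g)\succeq0$.

In that model the residual $u'_t-ge'_t$ is trendless. This property depends only on the autocovariances of $z_t$, so $y_t-g\tilde x_t$ is trendless in the true model. So is $y_t-f\tilde x_t$, and (2.2) gives $(g-f)P^N=0$.

Conversely, let $g$ satisfy both conditions. The blocks of $M_n(g)$ depend only on time differences, and the diagonal blocks have finite trace. Hence there is a centered stationary Gaussian process $(X'_t,s_t,v_t)$ with these covariances. The process $v$ is independent of $(X',s)$, and

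$$\mathbb E[s_tX_j'^*]=\Gamma_{t-j},\qquad \mathbb E[s_ts_j^*]=\Gamma_{t-j}g^*.$$

Define

$$\Delta x'_t=\mathbb E[X_t'\mid s_j,\ j\in\mathbb Z],\qquad \Delta e_t'=X'_t-\Delta x'_t,\qquad \Delta u'_t=v_t.$$

These three Gaussian processes are jointly stationary and mutually independent. Self-adjointness of $G_ng_n^*$ gives

$$\mathbb E[(gX_t'-s_t)s_j^*]=g\Gamma_{j-t}^*-\Gamma_{t-j}g^*=0.$$

Therefore $g\Delta x'_t=\mathbb E[gX'_t\mid s_j,\ j\in\mathbb Z]=s_t$. With $Y_t'=g\Delta x'_t+\Delta u'_t=s_t+v_t$, the process $(X'_t,Y'_t)$ has the autocovariances of $z_t$.

Finally, $\Delta u'_t-g\Delta e'_t=Y'_t-gX'_t$ has the autocovariances of $\Delta(y_t-g\tilde x_t)$. Its partial sums are thus bounded in $L^2$. Its two summands are independent, so each has bounded partial sums. Hence $u'_t$ and $ge'_t$ are trendless, and Assumption E holds. ∎

**Proof of Theorem 3.2.** By Baire's theorem it suffices to treat one $\kappa$. Since $e_t$ is trendless, (2.1) holds with $\varepsilon_t=\Psi\omega_t$. By (3.2), the operator $\Lambda_\theta h=(Lh,hP^N)$ does not depend on the errors and is norm continuous in $\theta$. Its kernel is $\mathcal N_\kappa$.

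Let $(g_i)$ be dense in $\mathcal F$. An operator is injective exactly when its adjoint has dense range. The set of $\theta$ with $\mathcal N_\kappa=\{0\}$ is therefore

$$\bigcap_{i,m\ge1}\{\theta:\ \|\Lambda_\theta^*v-g_i\|<1/m\text{ for some }v\},$$

which is a $G_\delta$.

For density, start from a finitely supported $\theta$. The corresponding regressor satisfies $\Delta x^0_t=\sum_{j=0}^m\psi_j\omega_{t-j}$ for some $m\ge1$, with $\sum_j\psi_j=\Psi$. Since $\Sigma$ has dense range, there is $v$ such that $b=\Psi\Sigma v$ satisfies $fb\ne0$. Put $s_t=\langle\omega_t,v\rangle$. Then $b=\mathbb E[\varepsilon_ts_t]\in\mathcal H^N$.

Let $(\phi_i)_{i\ge1}$ be an orthonormal basis. Take an integer $K>m+\kappa+2$ and set $k_i=3^iK$. For $\delta>0$ define

$$x_t=x_t^0+\delta\sum_i2^{-i}\phi_is_{t-k_i}.$$

This changes $\theta$ by at most $\delta\|v\|$.

Put $p_j=\mathbb E[\Delta x_t^0s_{t-j}]$. Then $p_j=0$ outside $0\le j\le m$, and $\sum_jp_j=b$. At nonnegative lags $k$, the contributions to $C_k$ are located as follows.

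- The autocovariances of $\Delta x^0$ require $k\le m$.
- The covariances between added terms $i$ and $j$ require $|k-(k_i-k_j)|\le1$.
- The covariances between added term $i$ and $\Delta x^0$ require $k\in W_i=[k_i-m,k_i+1]$.

Every number $k_l-(k_i-k_j)$ is an odd multiple of $K$. Hence the windows $W_i$ are disjoint from each other and from the first two sets of lags. They also lie above $\kappa$. On $W_i$ we therefore have

$$C_k=\delta2^{-i}\phi_i(p_{k_i-k}-p_{k_i-k+1})^*.$$

Summation by parts gives $\sum_{k\in W_i}(k_i-k)C_k=\delta2^{-i}\phi_ib^*$.

For $h\in\mathcal N_\kappa$, the same linear combination of the equations $L_kh=0$ yields

$$(f\phi_i)(hb)^*=(h\phi_i)(fb)^*.$$

Since $hb=0$ and $fb\neq0$, we get $h\phi_i=0$ for every $i$. ∎

**Proof of Theorem 3.3.** Here $L_kh=-h(C_k-C_k^*)f^*$, so $\mathcal N_0$ is the annihilator of the stated span. Sufficiency follows from $\mathcal I\subset f+\mathcal N_0$.

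If $\zeta$ is outside the span, choose $h\in\mathcal N_0$ with $h\zeta\ne0$. We show that $f+\delta h\in\mathcal I$ for small $|\delta|$.

Put $\gamma_k=\Gamma_kh^*=fC_kh^*$. The equations $L_kh=0$ say that $\gamma_k=\gamma_{-k}$. Moreover,

$$\sum_k\gamma_k=\lim_{m\to\infty}m^{-1}\mathbb E[(y_m-y_0)\,h(\tilde x_m-\tilde x_0)]=0,$$

because the two factors have $L^2$ norms $O(\sqrt m)$ and $O(1)$. Consequently,

$$\Big|\sum_k\gamma_ke^{ik\lambda}\Big|\le\sum_k|\gamma_k|(1-\cos k\lambda)\le c_1|1-e^{i\lambda}|^2,\qquad c_1=\tfrac12\sum_kk^2|\gamma_k|.$$

For $a\in\mathbb R^n$, extended by zeros, let $D(a)=\sum_t(a_t-a_{t+1})^2$. The matrix $G_nh_n^*=(\gamma_{t-s})$ is symmetric, and Parseval's identity gives

$$|a^\top G_nh_n^*a|\le c_1D(a).\tag{B.1}$$

Let $\sigma^2$ be the smallest of the three white noise variances. The quadratic form of $M_n(f)$ at $(v,a,a')$ is

$$\operatorname{Var}\sum_t\langle v_t+a_tf^*,\Delta x_t\rangle+\operatorname{Var}\sum_t\langle v_t,\Delta e_t\rangle+\operatorname{Var}\sum_ta_t'\Delta u_t.$$

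With $\beta_t=\langle v_t,b\rangle$, this is at least

$$\sigma^2\{D(\beta+f(b)a)+D(\beta)+D(a')\}\ge\sigma^2\{\tfrac12f(b)^2D(a)+D(a')\}.$$

By (B.1), replacing $f$ with $f+\delta h$ in $M_n$ changes the form by at most $|\delta|c_1\{D(a)+D(a')\}$. Thus, for small $|\delta|$, $M_n(f+\delta h)\succeq0$ for all $n$ simultaneously. Theorem 3.1 completes the proof. ∎

**Proof of Theorem 3.4.** (a) Let $g\in\mathcal I$. Let $\mathcal X$ be the closure in $L^2(\mathbb P)$ of $\{\langle\Delta x_0,v\rangle:v\in\mathcal H\}$. Let $U$ be the unitary time shift on the closed linear span of the coordinates of all $\Delta x_t$, and let $R_k$ be the compression of $U^k$ to $\mathcal X$. For $\varphi\in\mathcal H_y$, put

$$F_\varphi=\langle f\Delta x_0,\varphi\rangle,\qquad F'_\varphi=\langle g\Delta x_0,\varphi\rangle.$$

The $F_\varphi$ are dense in $\mathcal X$ because $f^*$ has dense range.

From $M_1(g)\succeq0$ we obtain

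$$0\preceq fC_0g^*\preceq B_1\preceq(1+c)fC_0f^*.$$

Thus $(F_\varphi,F_\chi)\mapsto\mathbb E[F'_\varphi F_\chi]$ is a bounded symmetric form. It defines a bounded self-adjoint operator $\mathsf A$ on $\mathcal X$ with $\mathsf AF_\varphi=F'_\varphi$. The identities $fC_kg^*=gC_kf^*$ hold for all integers $k$ and read

$$\langle R_kF_\varphi,\mathsf AF_\chi\rangle=\langle R_k\mathsf AF_\varphi,F_\chi\rangle.$$

Hence $\mathsf A$ commutes with every $R_k$.

Suppose $g\ne f$. Since $C_0$ is injective, $\mathsf A\ne I$. For some $\delta>0$, the spectral projection $\mathsf P$ of $\mathsf A$ on $\{|\lambda-1|>\delta\}$ is then nonzero. It also commutes with every $R_k$. Define $b_t$ by

$$\langle b_t,v\rangle=U^t\mathsf P\langle\Delta x_0,v\rangle.$$

This is a nonzero $\mathcal H$-valued process, with $\mathbb E\|b_t\|^2\le\mathbb E\|\Delta x_t\|^2$. Since $(I-\mathsf P)R_k\mathsf P=0$, it is uncorrelated with $\Delta x_t-b_t$ at all lags.

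Let $S_m=\sum_{|k|<m}(m-|k|)R_k$, so that $\langle S_mF,F\rangle=\|\sum_{t=1}^mU^tF\|^2$ for $F\in\mathcal X$. The nonnegative operator $S_m$ commutes with $\mathsf A$, and $\delta^2\mathsf P\preceq(\mathsf A-I)^2$. Therefore

$$\delta^2\|S_m^{1/2}\mathsf PF_\varphi\|^2\le\|S_m^{1/2}(\mathsf A-I)F_\varphi\|^2.$$

Summing over an orthonormal basis of $\mathcal H_y$ gives

$$\delta^2\,\mathbb E\Big\|\sum_{t=1}^mfb_t\Big\|^2\le\mathbb E\|(g-f)(x_m-x_0)\|^2\le\mathbb E\|(g-f)(\tilde x_m-\tilde x_0)\|^2.$$

The second inequality uses that $\Delta x$ and $\Delta e$ are uncorrelated. The right side is bounded in $m$ by (2.2). Thus $b_t$ is an isolated component, a contradiction.

(b) Put $a_t=(I-\Pi)\Delta x_t$. Uncorrelatedness gives $\Pi C_0=\Pi C_0\Pi^*=C_0\Pi^*$, and hence $(I-\Pi)\Pi C_0=0$. Thus $\Pi a_t=0$ and $\Pi b_t=b_t$ almost surely.

Let $b^1,b^2,b^3$ be independent copies of $b$, independent of $x$. Choose the errors $\Delta e_t=b_t^2$ and $\Delta u_t=fb_t^3$. Compare this model with the one having slope $g=f+(\lambda-1)f\Pi$ and

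$$\Delta x'_t=a_t+\lambda^{-1/2}b_t^1,\qquad \Delta e'_t=(2-1/\lambda)^{1/2}b_t^2,\qquad \Delta u'_t=(2-\lambda)^{1/2}fb^3_t.$$

Both satisfy Assumption E. Let $C_k^a$ and $C_k^b$ be the autocovariances of $a$ and $b$. In both models, $X_t$ has autocovariance $C_k^a+2C_k^b$, $Y_t$ has autocovariance $f(C_k^a+2C_k^b)f^*$, and $\Gamma_k=f(C_k^a+C_k^b)$. ∎

### B.2 Proofs of the results in Section 4

Write $Q_0(g)=Q(g)-\alpha\|g\|^2$. For each fixed $g\in\mathcal G$, we have $Lg=0$ and $\iota J(g)=0$, and $y_t-g\tilde x_t$ is trendless. Lemmas A.1 and A.2(d) therefore give

$$Q_0(g)=O_p(\ell/T).\tag{B.2}$$

The same lemmas and the triangle inequality give, uniformly in $g\in\mathcal F$,

$$\|Lg\|+\iota J(g)+\|(g-f)\widehat V^{1/2}\|\le3Q_0(g)^{1/2}+O_p(T^{-1/2})(1+\|g\|).\tag{B.3}$$

**Proof of Theorem 4.1.** From $Q(\widehat f)\le Q(f^\circ)$ and (B.2),

$$\|\widehat f\|^2\le\|f^\circ\|^2+o_p(1),\qquad Q_0(\widehat f)=O_p(\alpha).$$

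Define $\Phi(g)=\|Lg\|+\iota J(g)+\|(g-f)\Omega^{1/2}\|$. Its zero set is $\mathcal G$. It is convex and continuous, hence weakly lower semicontinuous. By (B.3) and Lemma A.2(c), $\Phi(\widehat f)\to_p0$.

Every subsequence has a further subsequence along which, almost surely, $\Phi(\widehat f)\to0$ and $\limsup\|\widehat f\|\le\|f^\circ\|$. Every weak limit point then belongs to $\mathcal G$ and has norm at most $\|f^\circ\|$, so it equals $f^\circ$. Weak convergence together with the norm bound gives convergence in norm. ∎

**Proof of Theorem 4.2.** (a) Let $h=\widehat f-f$. By (B.2), the inequality $Q(\widehat f)\le Q(f)$ gives $\|\widehat f\|=O_p(1)$ and

$$Q_0(\widehat f)+\alpha\|h\|^2\le O_p(T^{-1})+2\alpha|\langle f,h\rangle|.$$

Put $N^2=\|h\|_L^2+\alpha\|h\|^2$. Assumption 3 gives $\alpha|\langle f,h\rangle|\le R\alpha^{(1+\nu)/2}N=RT^{-1/2}N$. By (B.3), Lemma A.2(b) and $Lf=0$,

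$$N^2\le O_p(1)(T^{-1}+T^{-1/2}N).$$

Thus $N=O_p(T^{-1/2})$, and $\|h\|\le N/\sqrt\alpha$ gives the rate.

Taking $h=f$ in Assumption 3 shows that $\|f\|\le R$. All other bounds used above depend only on $\bar c$ and the law of $\varepsilon_t$. This proves uniformity.

(b) Take unit vectors $\phi_2\perp\phi_1$ and $\chi\in\mathcal H_y$. Put $\delta=(T+1)^{-1/(2+2\nu)}$ and $\beta=\delta^\nu$. For $\lambda\in\{1,2\}$, let $\mu=0$ and

$$x_t=\phi_1\sum_{s=1}^t\epsilon_s+\phi_2(\xi_t+\delta\epsilon_{t-\kappa-1}),\qquad e_t=\xi'_t\phi_2,\qquad u_t=\xi''_t\chi,\qquad f_\lambda=\chi(\phi_1+\lambda\beta\phi_2)^*.$$

Here $\epsilon,\xi,\xi',\xi''$ are independent Gaussian white noises with variances $1$, $1/\lambda$, $2-1/\lambda$ and $3-\lambda\beta^2$. Assumptions 1, 2 and E hold, with bounds depending only on $\kappa$.

To check Assumption 3, note that $C_{\kappa+2}=-\delta\phi_2\phi_1^*$. By (3.2),

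$$\delta\|h\phi_2\|\le\|L_{\kappa+2}h\|+2\|h\phi_1\|\le K\|h\|_L,\qquad K=(\kappa+3)^{3/2}+2.$$

Therefore

$$|\langle f_\lambda,h\rangle|\le\|h\phi_1\|+2\beta\|h\phi_2\|\le(1+2K)\|h\|_L^\nu\|h\|^{1-\nu}.$$

Both models thus belong to $\mathcal P$ when $\bar c$ is large.

Given the sequence $\epsilon$, the coordinate $\langle\tilde x_t,\phi_1\rangle$ is the same in both models. The pairs $(\langle\tilde x_t,\phi_2\rangle,\langle y_t,\chi\rangle)$ are conditionally independent and Gaussian. In both models their covariance matrix is

$$\begin{pmatrix}2&\beta\\ \beta&3\end{pmatrix}\succeq I,$$

and their means differ by $(0,\beta\delta\epsilon_{t-\kappa-1})$. The Kullback–Leibler divergence between the two laws of the data is therefore at most $(T+1)\beta^2\delta^2/2=1/2$.

By Pinsker's inequality, the total variation distance is at most $1/2$. Any test between the models thus has an error probability of at least $1/4$ under one of them. Since $\|f_1-f_2\|=\beta$, the claim follows by considering the test that selects the slope nearer to $\check f$. ∎

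**Proof of Theorem 4.3.** Define $Dh=(\sqrt\ell\,h\tilde x_{c,t}/T)_{t\le T}$, so that $D^*Dh=\ell h\widehat V$. Let $a\in\mathcal F$ solve

$$(\widehat L^*\widehat L+D^*D+\alpha)a=\psi.\tag{B.4}$$

The normal equation for (4.1) gives

$$\langle\widehat f-f,\psi\rangle=-\langle\widehat La,\widehat Lf\rangle+\frac{\ell}{T^2}\sum_t\langle a\tilde x_{c,t},r_{c,t}\rangle-\alpha\langle a,f\rangle.\tag{B.5}$$

*Step 1: the limit of $\widehat La$.* Put

$$N^2=\|\widehat La\|^2+\|Da\|^2+\alpha\|a\|^2=\langle\psi,a\rangle.$$

By (4.2), $\psi=L^*v+\psi'$ with $\psi'=\psi'P^N$. Since $T\alpha\to\infty$ and $\ell\to\infty$, Lemmas A.1 and A.2(b) give

$$\|(\widehat L-L)a\|+\|aP^N\|=o_p(1)N.$$

Thus $N^2=\langle v,\widehat La\rangle+o_p(1)N$. It follows that $N=O_p(1)$ and $\|a\|_L=O_p(1)$.

Fix $h$ with $hP^N=0$. Then $\|Dh\|=O_p(\sqrt{\ell/T})$, and pairing (B.4) with $h$ yields $\langle\widehat La,Lh\rangle\to_p\langle v,Lh\rangle$. Since $v$ lies in the closure of these $Lh$ and $\|\widehat La\|=O_p(1)$, we get $\langle\widehat La,v\rangle\to_p\|v\|^2$. Therefore

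$$\|\widehat La-v\|^2+\|Da\|^2+\alpha\|a\|^2=N^2-2\langle\widehat La,v\rangle+\|v\|^2\to_p0.\tag{B.6}$$

*Step 2: the last two terms of (B.5).* By Assumption 3,

$$\alpha|\langle a,f\rangle|=O_p(\alpha^{(1+\nu)/2})=o_p(T^{-1/2}).$$

In the middle term, write $\tilde x_{c,t}=\tau_{c,t}+\eta_{c,t}$. Since $\ell/\sqrt T=\sqrt\alpha$, (B.6) shows that the contribution of $\eta$ is $O_p(\ell/T)\|a\|=o_p(T^{-1/2})$.

Next, (B.4) gives $\ell a\widehat V=O_p(1)$. Also $\ell\|a\|\|\widehat V-V_T\|=o_p(1)$ by (B.6) and Lemma A.2(a). Hence $\ell aV_T=O_p(1)$, and $\ell aP^N=O_p(1)$ by Lemma A.2(b). By Lemma A.2(d), the contribution of $\tau$ is therefore

$$\Big\langle\ell aP^N,\ T^{-2}\sum_tr_{c,t}\tau_{c,t}^*\Big\rangle=o_p(T^{-1/2}).$$

*Step 3: the leading term.* We have $\widehat Lf=(\widehat L-L)f=O_p(T^{-1/2})$. By (B.6), the first term of (B.5) is $-\langle v,\widehat Lf\rangle+o_p(T^{-1/2})$. Assumption 2 bounds the terms missing at the start of the sample:

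$$T\,\mathbb E\Big\|\widehat Lf-T^{-1}\sum_{t=1}^Tm_t\Big\|^2\le C\sum_kw_k(1+k)\frac{\min(k,T)}T\to0.$$

This proves the expansion, and Assumption 4 gives normality.

The expansion holds in each block with the same $v$. The centered and scaled block estimates therefore converge jointly to iid normal variables, and the continuous mapping theorem gives the $t_{q-1}$ limit. ∎

**Proof of Theorem 4.4.** By Lemma A.2(d), $f$ satisfies the residual constraint with probability tending to one. By Assumption 4 and the last display above, the elements $\lfloor T/q\rfloor^{1/2}\widehat L^{(i)}f$ converge jointly to iid $\xi_i\sim N(0,\Sigma_m)$. For $s\ne\pm s'$,

$$\Big\|\sum_is_i\xi_i\Big\|^2-\Big\|\sum_is_i'\xi_i\Big\|^2=4\Big\langle\sum_{s_i=s'_i}s_i\xi_i,\ \sum_{s_i\ne s'_i}s_i\xi_i\Big\rangle.$$

The two sums on the right are independent Gaussian elements whose covariances are positive multiples of $\Sigma_m\neq0$. Their inner product is almost surely nonzero. By continuous mapping and sign symmetry, $p(f)$ converges in distribution to the uniform law on $\{j2^{1-q}:1\le j\le2^{q-1}\}$. This proves coverage.

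Let $a_T=\max_i\|\widehat L^{(i)}-L\|_{\rm op}$, which is $o_p(1)$. If $\|g\|\le R$ and $\|Lg\|>qRa_T$, then every nonconstant sign vector satisfies

$$\Big\|\sum_is_i\widehat L^{(i)}g\Big\|\le(q-2)\|Lg\|+qRa_T<q\|Lg\|-qRa_T\le\Big\|\sum_i\widehat L^{(i)}g\Big\|.$$

In that case $p(g)=2^{1-q}\le\gamma$, so $g\notin\mathcal C_T$. Thus $\|L(g-f)\|\to_p0$ uniformly over $g\in\mathcal C_T$ with $\|g\|\le R$. The residual constraint and Lemma A.2(c)–(d) give the same conclusion for $\|(g-f)\Omega^{1/2}\|$.

The map $h\mapsto(Lh,h\Omega^{1/2})$ has kernel $\mathcal N_\kappa$, so any $\psi\perp\mathcal N_\kappa$ is a limit of elements in the range of its adjoint. The claim holds for those elements by the preceding paragraph. It extends to $\psi$ because $\|g-f\|\le R+\|f\|$. ∎
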